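\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\begin{flushright} $\Box$\ \ \ \ \ \end{flushright}}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\calb}{{\cal B}}
\newcommand{\calk}{{\cal K}}
\newcommand{\call}{{\cal L}}
\newcommand{\calo}{{\cal O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\title{{\bf Sums of Adjoint Orbits of Contact Transformation Groups,
and a Nonlinear Convexity Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\setlength{\baselineskip}{15pt}

\maketitle

\section{Introduction}

We prove in this paper a nonlinear counterpart of the theorems of Horn
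type on sums of adjoint orbits. The group consists of the contact
transformations of any closed, connected, cooriented contact manifold
of dimension $2n-1\geq 3$, and the orbits are those of positive
hamiltonians, i.e.\ of Reeb vector fields. A positive hamiltonian $H$
has a mean frequency $\nu(H)$, the power $-1/n$ of its contact volume.
If $H$ is the sum of a conjugate of $H_1$ and a conjugate of $H_2$,
then it is everywhere larger than some conjugate of each of them, and
$$\nu(H)\geq\nu(H_1)+\nu(H_2).$$
Theorem \ref{thm-main} says that, apart from the rigid case of
equality, these necessary conditions are sufficient. The decomposition
is exact and $C^\infty$, and no assumption is made on the dynamics of
the three hamiltonians.

The problem comes from Weinstein \cite{we:discrete}. He showed that
the frequencies of a sum of two positive-definite quadratic
hamiltonians with given frequencies fill a convex, locally polyhedral
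set; its inequalities were later determined by Paradan \cite{pa:horn}.
Weinstein ended by asking whether there is such a theorem for
homogeneous nonlinear symplectic maps of $\reals^{2n}\setminus\{0\}$,
and which frequencies the periodic orbits of the sum can then have. We
answer both questions. The frequencies of the periodic orbits are
arbitrary; indeed every Reeb flow on the standard sphere, suitably
speeded up, is the flow of such a sum. The set of frequency vectors of
the quadratic sums need be neither polyhedral nor convex. But there is
a convexity theorem of Kostant's type \cite{ko:convexity}: the convex
hull of a positive orbit consists of the orbit and all positive
hamiltonians of larger mean frequency.

Some other infinite dimensional groups have been studied from a similar
point of view. There is a Schur--Horn theorem for area preserving maps
of the annulus \cite{bl-fl-ra:schur}, and invariant convex sets of
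vector fields on the circle, the case $n=1$ which we exclude, are
treated in \cite{ne:semibounded}. Closest in spirit are
\cite{bu-os:uniqueness} and \cite{bu-st:flexibility}, where functions
on a symplectic manifold are written as combinations of many elements
of given adjoint orbits.

The proof has three stages. We first move contact volume through
bundles of thin tubes, so as to make each summand nearly proportional
to $H$ off a small set. The tubes are relatives of the plugs of
\cite{abhs:sharp}, and the conclusion is in the spirit of Katok
\cite{ka:ergodic}. We then treat the small set by corrugating the two
summands in opposite directions, as Nash \cite{na:c1} corrugates a
short embedding. A divergence term in the effect of a corrugation lets
us spread the volume delivered by the tubes over the space between
them. The remaining error is removed by the iteration of Nash and
Moser \cite{na:imbedding,mo:new}, the linearized equation being solved
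by Gromov's algebraic method \cite[\S 2.3.8]{gr:partial}.

We do not decide in general when one hamiltonian exceeds a conjugate of
another. That question about a single orbit underlies the contact
Banach--Mazur distance \cite{ro-zh:relative,ab-be-ed:capacities} and is
subject to symplectic rigidity. Our theorem says that adding orbits
creates no further obstruction except the volume.

\section{Positive hamiltonians and their volume}

Let $(M,\xi)$ be a closed, connected, cooriented contact manifold of
dimension $2n-1\geq3$. By a {\bf hamiltonian} we mean a smooth function
on its symplectization which is homogeneous of degree one. Let $G$ be
the group of contact transformations preserving the coorientation, or
any subgroup which contains the identity component $G_0$. It acts on
the symplectization by homogeneous symplectic maps, the hamiltonians
form its Lie algebra, and the adjoint orbit of $H$ is
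$\calo_H=\{H\circ\phi\mid\phi\in G\}$.

\subsection{The mean frequency}

If $H$ is positive, the level set $H=1$ is the graph of a contact form
$\alpha_H$, whose Reeb flow is the flow of $H$. The {\bf mean
frequency}
$$\nu(H)=\Bigl(\int_M\alpha_H\wedge(d\alpha_H)^{n-1}\Bigr)^{-1/n}$$
is $G$-invariant, strictly increasing, and homogeneous of degree one in
$H$. We write $H\succ H'$ if $H>H'\circ\phi$ everywhere for some
$\phi\in G$.

Until Section \ref{sec-sums} we fix a positive $H$, put
$\alpha=\alpha_H$, and represent the hamiltonian $hH$ by the function
$h$ on $M$. If $\phi^*\alpha=e^g\alpha$, the action of $\phi$ becomes
$$h^\phi=e^{-g}\,h\circ\phi,$$
so that $\alpha/h^\phi=\phi^*(\alpha/h)$ for positive $h$. We write
$h'\sim h$ if $h'=h^\phi$ with $\phi\in G_0$. Let $R$ be the Reeb field
of $\alpha$, and $X_u$ the contact vector field with $\alpha(X_u)=u$,
so that $L_{X_u}\alpha=(Ru)\alpha$. We write $h^u$ for $h^\phi$ when
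$\phi$ is the time-one map of $X_u$. Then
\begin{equation}
\label{eq-bracket}
\frac{d}{dt}h^{tu}=[u,h]^{tu},\qquad [u,h]=X_uh-hRu,
\end{equation}
and $[~,~]$ is the Lie bracket. Measures and averages
$\langle~\rangle$ on $M$ refer to the volume form of $\alpha$,
normalized to have mass one. Thus
$\nu(hH)/\nu(H)=\langle h^{-n}\rangle^{-1/n}$, a number which we denote
by $m(h)$.

\begin{prop}
\label{prop-necessary}
If $H=K_1+\cdots+K_N$ with all $K_i$ positive, then
$\nu(H)\geq\sum\nu(K_i)$. Equality holds only if each $K_i$ is a
constant multiple of $H$.
\end{prop}
\pf
Write $K_i=h_iH$. By Jensen's inequality
$m(h_i)\leq\langle h_i\rangle$, with equality only for constant $h_i$,
and $\sum\langle h_i\rangle=1$.
\qed

\subsection{Boxes}

The local model is $\reals\times\complex^{n-1}$, with coordinates
$(z,x)$ and contact form $\alpha_0=dz+\beta$, where
$\beta=\frac12\omega(x,dx)$ and $\omega=d\beta$ is the standard
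symplectic form. Put $J=|x|^2/2$. For functions $s>0$ and $\theta$, the
substitution $x\mapsto\sqrt s\,e^{i\theta}x$ turns $\beta$ into
$s(\beta+J\,d\theta)$. The contact vector fields are
\begin{equation}
\label{eq-field}
X_u=(u-Zu)\,\partial_z+u_zZ+Y_u,\qquad
Z=\tfrac12\,x\cdot\partial_x,\qquad \omega(Y_u,\cdot)=-d_xu.
\end{equation}
For $v\in\complex^{n-1}$ let $z_v=z+\frac12\omega(v,x)$. The {\bf
Heisenberg translations} $(z,x)\mapsto(z_v+{\rm const},x-v)$ preserve
$\alpha_0$, and the dilation $(z,x)\mapsto(r^2z,rx)$ multiplies it by
$r^2$. Lines and translations in the $z$ direction are called vertical.
The integer lattice of $\complex^{n-1}$ is denoted by $\call$.

A {\bf box} is an open subset of $M$ with coordinates $(z,x)$, ranging
over the product of an interval and a ball, in which $\alpha=c\alpha_0$
for some positive function $c$. We fix a riemannian metric on $M$. Its
small balls $B(p,\rho)$ have measure comparable to $\rho^{2n-1}$.

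\begin{lemma}
\label{lem-boxes}
For each $d>0$ there are constants $\Lambda\geq1$ and $\rho_0>0$ with
the following property. If $\dist(p,p')\geq d$, there are a box and a
vertical translation $\tau$ such that $\tau(p)=p'$, and $B(p,\rho_0)$
and its translate are disjoint subsets of the box. Moreover
$\Lambda^{-1}\leq c\leq\Lambda$, and both $\tau$ and the coordinate map
are $\Lambda$-bilipschitz.
\end{lemma}
\pf
Fix one box and two points on a vertical line in it. Contact vector
fields with small support span each tangent space, and the space of
pairs of distinct points is connected. Hence $G_0$ is transitive on
this space, and the orbit map has smooth local sections. The pairs at
distance at least $d$ form a compact set, so they are images of the
fixed pair under transformations which, with their inverses, are
bounded in $C^1$. Take the images of the fixed box.
\qed

\subsection{Moving volume through thin tubes}

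Our constructions depend on a small length $r$. The symbol $o(1)$
stands for a function which tends uniformly to zero as $r\to0$, all
other data being fixed.

\begin{prop}
\label{prop-tubes}
There is a universal constant $e_0>0$ with the following property. Let
$h$ be positive, and write $\alpha/h=\alpha_0/k$ in a box, where
$\Gamma^{-1}\leq k\leq\Gamma$. Let $e$ be smooth with compact support
in the box, with $|e|\leq e_0$ and $\int(e/k)\,dz=0$ on each vertical
line. Then for small $r$ there is $h'\sim h$ such that
$$h'=\frac{h}{1+ew}+o(1),$$
where $0\leq w\leq1$, and $w=1$ wherever
$\dist(x,r\call)\leq r/(6\Gamma)$.
\end{prop}
\pf
We begin in the model, with the vertical coordinate called $t$. Let
$e(t)$ have compact support and integral zero, and let $E(t)$ be its
compactly supported primitive. Let $\chi(J)=\chi_1(J/J_0)$, where
$\chi_1$ is a fixed function with values in $[0,1]$, equal to $1$ on
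$[0,1]$ and to $0$ on $[2,\infty)$. The number
$e_0=1/(2\max|\chi-J\chi'|)\leq\frac12$ does not depend on $J_0$. If
$|e|\leq e_0$, then $1+e(\chi-J\chi')>0$, and so
\begin{align*}
\Theta(t,x)&=\bigl(t+E(\chi-J\chi'),\ \exp(iE\chi')\,x\bigr),\\
\Psi(t,x)&=\bigl(t,\ (1+e\chi)^{-1/2}x\bigr)
\end{align*}
are diffeomorphisms. They have compact support in the tube
$J\leq2J_0$, and
$$\Theta^*\alpha_0=(1+e\chi)\,dt+\beta=(1+e\chi)\,\Psi^*\alpha_0.$$
Thus $\phi=\Theta\circ\Psi^{-1}$ satisfies
$\phi^*\alpha_0=(1+ew)\alpha_0$, where $w=\chi\circ\Psi^{-1}$ equals
$1$ for $J\leq J_0/2$. Scaling $e$ down to zero gives a contact isotopy
from $\phi$ to the identity.

Now let $v\in r\call$, and put $k_v=k(z_v,v)$ and $e_v=e(z_v,v)$. In
the coordinates
$$t=\int dz_v/k_v,\qquad y=(x-v)/\sqrt{k_v},$$
the form $\alpha_0/k_v$ is the model form, and $\int e_v\,dt=0$. Apply
the construction above to $e_v$, with $J_0=r^2/(36\Gamma)$. It is
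supported in the tube $|x-v|\leq r/3$, and $w=1$ for
$|x-v|\leq r/(6\Gamma)$. These tubes are disjoint, so we obtain a
single $\phi\in G_0$ preserving each of them. On each tube we have
$k=k_v+O(r)$ and $e=e_v+O(r)$. Hence
$\phi^*(\alpha/h)=(1+ew+O(r))\,\alpha/h$.
\qed

We shall apply this in the boxes of Lemma \ref{lem-boxes}. Given
$e_+\geq0$ supported in $B(p,\rho_0)$, the function
$e=e_+-k\cdot\bigl((e_+/k)\circ\tau^{-1}\bigr)$ satisfies the integral
condition. We call it the {\bf dipole} of $e_+$. Its negative part is
at most $\Gamma^2e_+\circ\tau^{-1}$.

\begin{prop}
\label{prop-equalize}
Suppose that $h_-<h<h_+$ for positive constants $h_\pm$. Then there are
functions $h'\sim h$, satisfying the same inequalities, which are
arbitrarily close in measure to the constant $m(h)$.
\end{prop}
\pf
For $h'\sim h$ satisfying the inequalities, put $\mu=(h')^{-n}$. Its
average $\bar\mu=m(h)^{-n}$ does not depend on $h'$. Suppose that the
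infimum of $\langle|\mu-\bar\mu|\rangle$ is positive. We obtain a
contradiction by decreasing this quantity by an amount independent of
$h'$. All constants in the proof are independent of $h'$.

Since $\mu$ is bounded, there is a constant $\theta>0$ such that
$\{\mu\leq\bar\mu-\theta\}$ and $\{\mu\geq\bar\mu+\theta\}$ both have
measure at least $\theta$. Take $d$ so that balls of radius $d$ have
measure less than $\theta/2$, and apply Lemma \ref{lem-boxes}. Let
$\rho<\rho_0$, depending on $h'$, be so small that $\mu$ oscillates by
less than $\theta/2$ on balls of radius $\Lambda\rho$. Choose
successively points $p_j$ in the first set and $p_j'$ in the second,
with $\dist(p_j,p_j')\geq d$ and with all the balls of radius
$\Lambda\rho$ about them disjoint. Comparing measures shows that, for
small $\rho$, we can choose at least $c_1\rho^{1-2n}$ pairs, where
$c_1>0$ is a constant.

For each pair in turn, apply Proposition \ref{prop-tubes} to the dipole
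of a function $e_+$ with values in $[0,\sigma]$, supported in
$B(p_j,\rho)$ and equal to $\sigma$ on $B(p_j,\rho/2)$. Here $\sigma$
is a constant so small that the proposition applies and $\mu$ changes
by less than $\theta/4$. Up to $o(1)$, the value of $\mu$ at each point
stays fixed or moves toward $\bar\mu$ without reaching it. So the
strict bounds on $h'$ persist. In $B(p_j,\rho/2)$ the set where $w=1$
has measure at least $c_2\rho^{2n-1}$ for small $r$, and there
$|\mu-\bar\mu|$ decreases by at least a constant $c_3>0$. The total
decrease is at least $c_1c_2c_3/2$.
\qed

\section{Pairs of hamiltonians}

In this section $h=(h_1,h_2)$ is a pair of positive functions, regarded
as a map from $M$ to the open quadrant with coordinates $(a_1,a_2)$. We
write $h'\sim h$ if $h_1'\sim h_1$ and $h_2'\sim h_2$, the two
transformations being unrelated. The aim is to push the image of $h$
onto the line $a_1+a_2=1$.

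\subsection{Corrugations}

A function on the model will be called {\bf uniformly smooth} if its
Heisenberg translates are bounded in $C^\infty$ on the unit ball. If
$u$ and $u'$ are uniformly smooth, so are $uu'$, $u_z$ and $X_uu'$. A
bar will denote the average over $z$ of a $2\pi$-periodic function.

\begin{lemma}
\label{lem-corrugation}
Let $V$ be an $\call$-periodic vector field on $\complex^{n-1}$. There
is a uniformly smooth function $F$, a trigonometric polynomial in $z$,
such that $f=F_z$ satisfies
$$\overline{f^2}=\tfrac12,\qquad \overline{X_Ff}=\tfrac12(\dv V-n).$$
\end{lemma}
\pf
Consider first a single {\bf mode} $F=\psi(x)\sin(\ell z_v)/\ell$, with
amplitude $\psi$, center $v$, and positive integer frequency $\ell$.
Put $Z_v=\frac12(x-v)\cdot\partial_x$, which has divergence $n-1$.
Formula (\ref{eq-field}), in the coordinates $(z_v,x-v)$, gives
$$X_Ff=-\psi(\psi-Z_v\psi)\sin^2\ell z_v+\psi\,Z_v\psi\,\cos^2\ell z_v.$$
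Hence $\overline{f^2}=\frac12\psi^2$ and
$\overline{X_Ff}=\frac12(\dv(\psi^2Z_v)-n\psi^2)$. Cross terms between
modes of different frequencies have average zero. It is therefore
enough to find modes with $\sum\psi^2=1$ and $\sum\psi^2Z_v=V$, any two
of which have different frequencies or disjoint supports.

Choose $\psi_0$, supported in $(-1,1)^{2n-2}$, with
$\sum_{j\in\call}\psi_0(x-j)^2=1$. Choose a simplex with vertices
$v_0,\ldots,v_{2n-2}$ whose interior contains $x-2V(x)$ for all $x$ in
the closed cube, and let $\lambda_i(x)>0$ be the barycentric
coordinates of that point. Then $\sum\lambda_i=1$ and
$\sum\lambda_iZ_{v_i}=V$. For each $(j,i)$ take the mode with amplitude
$(\psi_0\sqrt{\lambda_i})(x-j)$ and center $j+v_i$, and let its
frequency be any injective function of $(j\bmod 2\call,\ i)$. The sum
is uniformly smooth, since there are finitely many frequencies and each
center is at bounded distance from the support of its amplitude.
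\qed

\subsection{Two elementary moves}

From now on $d$ is fixed so that balls of radius $d$ have measure less
than $\frac12$, and $\Lambda$ and $\rho_0$ are the constants of Lemma
\ref{lem-boxes}.

\begin{prop}
\label{prop-moves}
Let $Q$ be a compact subset of the quadrant. Let $\Phi$ range over a
smooth family, parametrized by a compact interval, of functions on the
quadrant whose two partial derivatives are positive. There are
constants $\epsilon_0,C>0$ such that the following holds for every $h$
with values in $Q$, every box as in Lemma \ref{lem-boxes}, and every
smooth $A$ supported in $B(p,\rho_0)$ with $0\leq A\leq\epsilon_0$.

(1) Put $\tilde A=A\circ\tau^{-1}$. For small $r$ there is $h'\sim h$
such that $|h'-h|\leq C(A+\tilde A^2)+o(1)$ and, off the support of
$\tilde A$,
$$\Phi(h')\leq\Phi(h)-A^2/C+o(1).$$

(2) If $\Phi$ is a convex function of $(\log a_1,\log a_2)$, then for
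small $r$ there is $h'\sim h$ such that $|h'-h|\leq CA+o(1)$ and
$$\Phi(h')\geq\Phi(h)+A^2/C+o(1).$$
\end{prop}
\pf
Let $\Phi_1,\Phi_2$ and $\Phi''$ be the first derivatives and the
hessian of $\Phi$ in logarithmic coordinates, evaluated at $h$. Put
$b=(\Phi_2,-\Phi_1)$ and $\sigma=\Phi_1b_1^2+\Phi_2b_2^2$. All these
are bounded, and $\Phi_1,\Phi_2,\sigma$ are bounded away from zero.

Take $F$ as in Lemma \ref{lem-corrugation}, with $V$ to be chosen.
There are uniformly smooth $U$ and $W$ with
$U_z=X_Ff-\overline{X_Ff}$ and $W_z=f^2-\frac12$. A subscript $r$ will
mean evaluation at $(z/r^2,x/r)$. Let $\phi_i$ be the time-one map of
the contact vector field whose hamiltonian with respect to $\alpha_0$
is $u_i$, where
$$u_1=r^2\Bigl(Ab_1F_r+\frac{A^2}{2\Phi_1}
\bigl(\Phi''(b,b)W_r-\sigma U_r\bigr)\Bigr),\qquad u_2=r^2Ab_2F_r.$$
Then $\phi_i^*\alpha_0=e^{g_i}\alpha_0$, where $g_i$ is the integral of
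$\partial_zu_i$ along the trajectory.

To compute near a given point, move it to the origin by a Heisenberg
translation and undo the dilation. The functions $F_r,U_r,W_r$ become
bounded in $C^\infty$ on bounded sets, and their coefficients become
constant up to $O(r)$ in every $C^s$ norm. It follows that $\phi_i$
moves points of $M$ by $O(r)$, and changes $x/r$ by $O(A)+o(1)$.
Taylor's formula along the trajectory gives
$$g_i=\partial_zu_i+\tfrac12A^2b_i^2(X_Ff)_r+O(A^3)+o(1).$$
Here and below, $O(A^j)$ refers to the value of $A$ at the point
considered, with a constant depending only on $Q$, $V$ and the family
$\Phi$. Since $\phi_i$ tends uniformly to the identity, we have
$\log h_i^{\phi_i}=\log h_i-g_i+o(1)$. In the expansion of $\Phi$, the
terms linear in $A$ cancel by the choice of $b$, and the oscillating
quadratic terms cancel by the choice of $U$ and $W$. What remains is
\begin{multline}
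\label{eq-gain}
\Phi(h_1^{\phi_1},h_2^{\phi_2})-\Phi(h)\\
=\frac{A^2}{4}\Bigl(\sigma\bigl(n-(\dv V)(x/r)\bigr)+\Phi''(b,b)\Bigr)
+O(A^3)+o(1).
\end{multline}
With $V=0$ this proves (2).

For (1), choose $\Gamma$, depending only on $Q$ and $\Lambda$, which
serves for $h_1$ in Proposition \ref{prop-tubes}. Every periodic
function of mean zero is a divergence. We can therefore choose $V$ so
that the quadratic term in (\ref{eq-gain}) is at most $-A^2$ off the
set
$$T=\{\dist(x,r\call)\leq r/(12\Gamma)\}.$$
On $T$ that term is at most $C_1A^2$ for some constant $C_1$. Before
applying $\phi_1$, modify $h_1$ by Proposition \ref{prop-tubes}, using
the same $r$ and the dipole $e$ of $C_2A^2$. The resulting pair is
$$h_1'=\frac{h_1^{\phi_1}}{1+e\cdot(w\circ\phi_1)}+o(1),\qquad
h_2'=h_2^{\phi_2}.$$
Off the support of $\tilde A$ we have $e=C_2A^2$, so the denominator
can only decrease $\Phi$. If $\epsilon_0$ is small, $\phi_1$ changes
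$x/r$ by less than $1/(12\Gamma)$, and so $w\circ\phi_1=1$ on $T$.
Choosing first $C_2$ large and then $\epsilon_0$ small, we make the
decrease on $T$ at least $(C_1+1)A^2$ and absorb the term $O(A^3)$. On
the support of $\tilde A$ the change in $h$ is $O(\tilde A^2)+o(1)$.
\qed

\begin{rmk}
{\em The constants do not depend on the derivatives of $h$ or $A$,
which affect only the choice of $r$. The moves can therefore be
repeated with no loss of efficiency. Note also that (1) holds however
curved the level sets of $\Phi$ may be. This is the effect of the term
$\dv V$, which does not exist when $n=1$.}
\end{rmk}

\subsection{Approximate decompositions}

\begin{prop}
\label{prop-down}
If $h_1<1$, $h_2<1$ and $m(h_1)+m(h_2)<1$, then there is $h'\sim h$
with $h_1'+h_2'<1$.
\end{prop}
\pf
Choose constants with $0<h_-<h_i<h_+<1$. There is a smooth $g\geq0$,
with compact support in $(-1,1)$, such that $|g'|<1$ and
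$g(u)>2h_+-1-|u|$ for all $u$. In particular $g<1$. The functions
$$\Phi^s(a)=a_1+a_2-(1-s)\,g(a_1-a_2),\qquad 0\leq s\leq1,$$
have positive partial derivatives, and $\Phi^0<1$ on $[h_-,h_+]^2$. We
shall increase $s$ from $0$ to $1$, modifying $h$ so as to keep
$\Phi^s(h)<1$.

Choose $\delta>0$ with $m(h_1)+m(h_2)<1-3\delta$. The set
$$\calk=\{a\mid a_1-a_2\in\supp g,\ \ 1\leq a_1+a_2\leq2\}$$
is compact in the quadrant. Let $\kappa$ be a function with values in
$[0,1]$, equal to $1$ near $\calk$, whose support is a compact subset
of the quadrant on which $a_1+a_2>1-\delta$. Let $Q$ be a compact
neighborhood of $[h_-,h_+]^2\cup\supp\kappa$ in the quadrant, and let
$C$ be given by Proposition \ref{prop-moves}. We now choose, in this
order, a large integer $L$ and small numbers $\eta$, $\rho$ and
$\epsilon$.

By Proposition \ref{prop-equalize} we may assume that the compact set
$\calb=\{h_1+h_2\geq1-2\delta\}$ has measure less than $\eta$. This set
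will not change when $h$ is modified. Let $p_1,\ldots,p_N$ be a maximal
$\rho/2$-separated subset of $\calb$. For small $\rho$, the
$\Lambda\rho$-neighborhood of $\calb$ has measure less than $2\eta$,
and $N\rho^{2n-1}=O(\eta)$. If $L\eta$ is small, comparing measures
allows us to choose successively points $p'_{jl}$, for $j\leq N$ and
$l\leq L$, such that $\dist(p_j,p'_{jl})\geq d$ and the balls
$B(p'_{jl},\Lambda\rho)$ are disjoint from $\calb$ and from one
another. Let $\chi_j$ have values in $[0,1]$, be supported in
$B(p_j,\rho)$, and equal $1$ on $B(p_j,\rho/2)$.

We perform $K=\lceil C/\epsilon^2\rceil$ rounds, increasing $s$ by
$1/K$ after each. A round consists of $N$ moves of type (1) for
$\Phi^s$. The $j$-th move uses $A=\epsilon\chi_j\kappa(h)$, with the
current $h$, and the box joining $p_j$ to $p'_{jl}$. The index $l$
changes cyclically from round to round. Each move has its own $r$, so
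the sum of the errors $o(1)$ is as small as we wish. In each round we
make it smaller than the gap $1-\max\Phi^s(h)$ at the start of that
round.

At a point outside $\calb$ we have $A=0$ as long as $h_1+h_2<1-\delta$.
Such a point lies in at most one ball $B(p'_{jl},\Lambda\rho)$. Apart
from the errors, the total change of $h$ there is thus at most
$$C\epsilon^2(K/L+1)\leq C(C+1)/L+C\epsilon^2.$$
For large $L$ and small $\epsilon$, its value stays in $Q$ and
satisfies $\Phi^s(h)\leq h_1+h_2<1-\delta$ throughout.

At a point of $\calb$ we always have $\tilde A=0$. Apart from the
errors, its value moves only when it lies in $\supp\kappa$, and then by
at most $C\epsilon$, so it stays in $Q$. If $a$ is its value at the end
of a round, then $\Phi^s(a)<1$. Suppose that $\Phi^{s+1/K}(a)\geq1$.
Then $a\in\calk$. Since $NC\epsilon$ is small, $\kappa(h)$ was equal to
$1$ at this point during the whole round, and some $\chi_j$ equals $1$
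there. Hence $\Phi^s(a)<1-\epsilon^2/C$. But
$\Phi^{s+1/K}-\Phi^s\leq1/K\leq\epsilon^2/C$, a contradiction. The
inequality $\Phi^s(h)<1$ therefore persists up to $s=1$.
\qed

\begin{prop}
\label{prop-up}
If $h_1+h_2<1$, there is a compact subset $Q$ of the quadrant such
that, for every small $\delta>0$, some $h'\sim h$ has values in $Q$ and
satisfies $\delta/2\leq1-h_1'-h_2'\leq2\delta$.
\end{prop}
\pf
Choose $c>0$ with $h_1h_2>4c$, and let
$Q=\{a_1a_2\geq c,\ a_1+a_2\leq1\}$. Let $g$ be smooth, convex and
nondecreasing, with $g=0$ on $(-\infty,0]$ and $g(c)\geq1$. The
functions
$$\Phi^s(a)=a_1+a_2+g(a_1a_2-s),\qquad 3c\leq s\leq1,$$
have positive partial derivatives and are convex in logarithmic
coordinates. Let $\delta$ be so small that $h_1+h_2<1-\delta$. We
increase $s$ from $3c$ to $1$, keeping $\Phi^s(h)>1-2\delta$, which is
true at the start.

Let $\calk=\{a_1a_2\geq3c,\ a_1+a_2\leq1-2\delta\}$. Take a cutoff
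$\kappa$ equal to $1$ near $\calk$ and supported in
$\{a_1a_2>2c,\ a_1+a_2<1-\delta\}$. Take finitely many cutoffs $\chi_j$,
supported in balls of radius $\rho_0$, such that the sets
$\{\chi_j=1\}$ cover $M$. A round now consists of the moves of type (2)
with $A=\epsilon\chi_j\kappa(h)$. After it we replace $s$ by
$s'=s+(1-3c)/K$, where $K$ is so large that
$|\Phi^{s'}-\Phi^s|\leq\epsilon^2/C$ on $Q$. The errors are treated as
in the previous proof.

Values move only from within $\supp\kappa$, so for small $\epsilon$
they remain in $Q$ and satisfy $a_1+a_2\leq1-\delta/2$. If a value $a$
at the end of a round had $\Phi^s(a)>1-2\delta\geq\Phi^{s'}(a)$, it
would lie in $\calk$. As before, $\Phi^s$ would then have gained
$\epsilon^2/C$ at that point during the round, which is a
contradiction. Finally, $\Phi^1=a_1+a_2$ on $Q$.
\qed

\subsection{Exact decompositions}

The linearization of our problem is the equation
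$[w_1,h_1]+[w_2,h_2]=e$. The next identity allows us to solve it by
differentiation alone when the iterated brackets of $h_1$ and $h_2$
span the space of $1$-jets at every point.

\begin{lemma}
\label{lem-identity}
If functions $c_j$ and $g_j$ satisfy $\sum c_jg_j=0$ and
$\sum c_j\,dg_j=\alpha$, then $\sum[c_je,g_j]=(n+1)e$ for every $e$.
\end{lemma}
\pf
The value of $X_g$ at a point is a linear function of $g$ and $dg|_\xi$
at that point, so $\sum c_jX_{g_j}=0$. The divergence of $X_g$ is
$nRg$, and $\sum c_jRg_j=1$. Taking the divergence thus gives
$\sum X_{g_j}c_j=-n$. Now sum the equations
$[c_je,g_j]=-X_{g_j}(c_je)+c_je\,Rg_j$.
\qed

\begin{prop}
\label{prop-exact}
For each compact subset $Q$ of the quadrant there is $\delta_0>0$ with
the following property. If $0<\delta<\delta_0$, and $h$ has values in
$Q$ and satisfies $\delta/2\leq1-h_1-h_2\leq2\delta$, then there is
$h'\sim h$ with $h_1'+h_2'=1$.
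\end{prop}
\pf
Put $\delta=\epsilon^2$. Choose finitely many boxes $P$ in which
$\alpha=\alpha_0$, and functions $\chi_P$ supported in them with
$\sum\chi_P^2=1$. In this proof we define $R$, $X_u$, the bracket and
$h^u$ by means of $\alpha/r^2$ instead of $\alpha$. This has no effect
on $h^\phi$.

About each point of $\supp\chi_P$, take the chart onto the unit ball
obtained from that of $P$ by a Heisenberg translation followed by
$(z,x)\mapsto(z/r^2,x/r)$. In these charts $\alpha/r^2=\alpha_0$. The
transition maps preserve $\alpha_0$, and their $x$-components are
rescalings $x\mapsto(\psi(x_0+rx)-x_1)/r$ of fixed symplectic maps
$\psi$, so their derivatives are bounded independently of $r$. Let
$\|~\|_s$ be the supremum of the $C^s$ norms in these charts. The
standard estimates for products, compositions and smoothing operators
(see the appendix of \cite{ho:boundary}) then hold uniformly in $r$. In
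particular there are linear operators $S_t$, $t\geq1$, such that
$$\|S_tu\|_s\leq C_st^s\|u\|_0,\qquad
\|u-S_tu\|_{s'}\leq C_st^{s'-s}\|u\|_s\quad(s'\leq s).$$
If $k'$ comes from $k$ by the successive time-one maps of functions
$u_i$ with $\sum\|u_i\|_2\leq1$, the composition estimates and
Gronwall's inequality give
\begin{align}
\|k'\|_s&\leq C_s\Bigl(\|k\|_s+\|k\|_1\sum\|u_i\|_{s+1}\Bigr),
\label{eq-flow1}\\
\|k'-k\|_s&\leq C_s\|k\|_{s+1}\sum\|u_i\|_{s+1}
\quad\mbox{if }\sum\|u_i\|_{s+1}\leq1.\label{eq-flow2}
\end{align}
In these charts the derivatives of a function independent of $r$ are
$O(r)$, and $o(1)$ will now mean small in each norm $\|~\|_s$. Until
the last paragraph only finitely many norms are used. We take $r$
small, depending on $h$ and $\epsilon$, and the constants then depend
only on $Q$ and $(M,\alpha)$.

\medskip\noindent{\em The first approximation.}
In each box take the function of Lemma \ref{lem-corrugation} for $V=0$,
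evaluated at $(z/r^2,x/r)$, and call it $F^P$. Use disjoint sets of
frequencies in different boxes. Put $F=\sum\chi_PF^P$ and
$f=\sum\chi_PRF^P$. Since $R$ preserves $\alpha$, the functions $uu'$
and $X_uu'$ are eigenfunctions of $R$ when $u$ and $u'$ are, and the
eigenvalues add. So cross terms between different boxes are sums of
eigenfunctions with nonzero eigenvalues, and
$$f^2-X_Ff=\tfrac12(n+1)+RW+o(1)$$
for some $W$ bounded in every norm. Define $A>0$ by
$$\tfrac14(n+1)A^2(h_1^{-1}+h_2^{-1})=(1-h_1-h_2)/\epsilon^2.$$
It is bounded above and below by positive constants. Set
$$u_1=\frac{\epsilon AF}{h_1}
+\frac{\epsilon^2A^2(h_1^{-1}+h_2^{-1})W}{2h_1},\qquad
u_2=-\frac{\epsilon AF}{h_2},\qquad k_i^0=h_i^{u_i}.$$
By (\ref{eq-bracket}),
$k_i^0=h_i+[u_i,h_i]+\frac12[u_i,[u_i,h_i]]+O(\epsilon^3)$. The second
term is $-h_iRu_i+o(1)$, and the third is
$\frac12\epsilon^2A^2h_i^{-1}(f^2-X_Ff)+O(\epsilon^3)+o(1)$. Therefore,
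for small $r$,
\begin{equation}
\label{eq-start}
k_1^0=h_1-\epsilon Af+O(\epsilon^2),\qquad k_1^0+k_2^0=1+O(\epsilon^3).
\end{equation}

\medskip\noindent{\em The linearized equation.}
Let $q$ be twice the number of frequencies used, and let $D=2q+1$.
Consider a pair $k$ with $\|k-k^0\|_{D+2}\leq\theta\epsilon$, where
$\theta$ is a small constant. Put
$$g_0=k_1+k_2,\qquad\nabla=[g_0,\cdot\,],\qquad
g_j=\epsilon^{-1}\nabla^jk_1\quad(1\leq j\leq q).$$
Since $[1,\cdot\,]=R$, it follows from (\ref{eq-start}) that
$g_j=-R^j(Af)+O(\theta+\epsilon)$ in the norm $\|~\|_{q+1}$ for
$j\geq1$.

We claim that, in our charts, every $1$-jet of norm one is a
combination of those of $g_0,\ldots,g_q$ with bounded coefficients. It
suffices to prove this for $1$ and the $R^j(Af)$. Near a given point,
$Af$ is the real part of a sum of functions
$\zeta=A\chi_P\psi\exp(i\ell z_v)$ with distinct frequencies, and
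$R\zeta=i\ell\zeta+o(1)$. Inverting a Vandermonde matrix expresses the
real and imaginary parts of each $\zeta$, up to $o(1)$, as bounded
combinations of the $R^j(Af)$. A suitable combination of these two
parts vanishes at the point and has differential
$\ell A\chi_P\psi\,dz_v$ there. For some box and some lattice point
$j$, the factor $\chi_P\psi$ is bounded away from zero for all the
centers $j+v_0,\ldots,j+v_{2n-2}$. These are the vertices of a
translate of a fixed simplex, so their differentials $dz_v$ form a
basis, with uniform bounds. This proves the claim.

Let $(c_j)$ be the solution of least norm of $\sum c_jg_j=0$,
$\sum c_j\,dg_j=\alpha/r^2$. It is a smooth function of the $1$-jets of
the $g_j$. Let $e=1-k_1-k_2$. Lemma \ref{lem-identity} expresses $e$
through the brackets $[c_je,g_j]$. By repeated use of the Jacobi
identity in the form
$$[u,\nabla u']=-[\nabla u,u']-[[u,u'],g_0],$$
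each of these becomes a bracket with $k_1$ plus a bracket with
$k_1+k_2$. We obtain a pair $w$, depending linearly on the derivatives
of $e$, such that
\begin{equation}
\label{eq-linear}
[w_1,k_1]+[w_2,k_2]=e.
\end{equation}
Moreover $\epsilon w$ is a smooth function of $\epsilon$ and the
$(q+1)$-jets of $k$ and the $g_j$, which range over a fixed compact
set. Hence
\begin{equation}
\label{eq-inverse}
\|w\|_0\leq C\epsilon^{-1}\|e\|_D,\qquad
\|w\|_s\leq C_s\epsilon^{-2}(1+\|k\|_{s+D}).
\end{equation}

\medskip\noindent{\em The iteration.}
Let $N=4D+10$, $t_0=\epsilon^{-1/(2N)}$ and $t_{j+1}=t_j^{3/2}$. Given
the pair $k^j$, let $w^j$ be the solution of (\ref{eq-linear}) just
constructed. Put $u^j=S_{t_j}w^j$ and $k_i^{j+1}=(k_i^j)^{u_i^j}$. We
show by induction that
$$E_j:=\epsilon^{-2}\|1-k_1^j-k_2^j\|_D\leq t_j^{-N}.$$
For $j=0$ and small $\epsilon$ this follows from (\ref{eq-start}).
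Suppose it true up to $j$. For $i\leq j$, (\ref{eq-inverse}) gives
\begin{equation}
\label{eq-u}
\|u^i\|_s\leq C_s\epsilon\,t_i^sE_i.
\end{equation}
Thus $\sum_{i\leq j}\|u^i\|_{D+3}\leq C\epsilon/t_0$. By
(\ref{eq-flow2}), $\|k^{j+1}-k^0\|_{D+2}\leq\theta\epsilon$ for small
$\epsilon$, so the construction can continue. By (\ref{eq-flow1}),
$1+\|k^j\|_s\leq C_st_j^{2s/3}$. The new error
$1-k_1^{j+1}-k_2^{j+1}$ equals
$$\sum_{i=1}^2\Bigl([w_i^j-u_i^j,k_i^j]
-\int_0^1(1-t)\,[u_i^j,[u_i^j,k_i^j]]^{tu_i^j}\,dt\Bigr).$$
Its norm of order $D$ is at most
$C\|w^j-u^j\|_{D+1}+C\|u^j\|_{D+2}^2$. Since
$\epsilon^{-4}\leq t_j^{8N}$, we find for $s\geq2D+1$ that
\begin{equation}
\label{eq-newton}
E_{j+1}\leq C_st_j^{\,8N+2D+1-s/3}+Ct_j^{2D+4}E_j^2.
\end{equation}
Fix $s$ so that the first exponent is at most $-3N/2-1$. Both terms are
then at most a constant times $t_{j+1}^{-N}/t_0$, and the induction
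closes for small $\epsilon$.

Now fix $\epsilon$ and $r$. Inequality (\ref{eq-newton}) holds for all
large $s$, with constants which may depend on these and on $h$. It
shows that a bound $E_j=O(t_j^{-N'})$ with $N'\geq N$ implies the same
bound with $N'+\frac23$ in place of $N'$. So $E_j$ decays faster than
any power of $t_j$, and by (\ref{eq-u}) the series $\sum\|u^j\|_s$
converges for every $s$. The compositions of the time-one maps
therefore converge in $C^\infty$ to elements of $G_0$, and
$h'=\lim k^j$ is the required pair.
\qed

\section{Sums of orbits and convexity}
\label{sec-sums}

\subsection{The nonlinear Horn theorem}

The pieces can now be assembled.

\begin{thm}
\label{thm-main}
Let $H$ and $H_1,\ldots,H_N$, with $N\geq2$, be positive hamiltonians
on a closed, connected, cooriented contact manifold of dimension at
least $3$. Then $H\in\calo_{H_1}+\cdots+\calo_{H_N}$ if and only if one
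of the following holds:

(1) $\nu(H)>\sum\nu(H_i)$, and $H\succ H_i$ for every $i$;

(2) $\nu(H)=\sum\nu(H_i)$, and every $\calo_{H_i}$ contains a constant
multiple of $H$.
\end{thm}
\pf
Necessity follows from Proposition \ref{prop-necessary} and the
positivity of the summands. In case (2) the multiples are
$(\nu(H_i)/\nu(H))H$, and they add up to $H$. In case (1) we may assume
that $H_i=h_iH$, with $h_i<1$ and $\sum m(h_i)<1$. For $N=2$, apply
Propositions \ref{prop-down}, \ref{prop-up} and \ref{prop-exact} in
that order.

For $N>2$ we use induction. Choose $t$ with
$\sum_{i<N}m(h_i)<t<1-m(h_N)$. By Proposition \ref{prop-equalize} we
may assume that $h_1,\ldots,h_{N-1}$ are less than $t$ off a set of
arbitrarily small measure. If $g<1$ is a smooth function slightly
larger than $\max(t,h_1,\ldots,h_{N-1})$, then $t<m(g)<1-m(h_N)$. Thus
$gH\in\calo_{H_1}+\cdots+\calo_{H_{N-1}}$ and
$H\in\calo_{gH}+\calo_{H_N}$.
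\qed

\subsection{Convex hulls of orbits}

The relation $\succ$ disappears when we pass to convex hulls.

\begin{thm}
\label{thm-hull}
If $K$ is a positive hamiltonian, the convex hull of $\calo_K$ is
$$\calo_K\cup\{H>0\mid\nu(H)>\nu(K)\}.$$
If $K$ takes both signs, the convex hull of $\calo_K$ is the whole Lie
algebra.
\end{thm}
\pf
Let $K$ be positive. The hull lies in the stated set by Proposition
\ref{prop-necessary}. Conversely, if $\nu(H)>\nu(K)$, choose $N\geq2$
with $K/N<H$ and apply Theorem \ref{thm-main} with all $H_i=K/N$.

Now let $K$ take both signs, and represent it by a function $k$. Take a
Darboux ball on which $k<0$, and a contact flow $\phi_t$ supported in
it which acts on a smaller ball $B$ as
$(z,x)\mapsto(e^{-2t}z,e^{-t}x)$. As $t\to\infty$, the functions
$k^{\phi_t}$ are uniformly bounded above and tend to $-\infty$
uniformly on $B$. Finitely many $G_0$-translates of $B$ cover $M$, and
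the average of the corresponding conjugates of $k^{\phi_t}$ is negative
for large $t$. In the same way the hull contains a positive element. By
the first part, it contains $\pm H$ for every positive $H$ with
$\nu(H)$ large enough. Every hamiltonian is the midpoint of two such
elements.
\qed

\begin{cor}
Let $\sigma$ be a positive $G$-invariant function on the cone of
positive hamiltonians which is homogeneous of degree one. If
$\sigma(H+K)\geq\sigma(H)+\sigma(K)$ for all $H$ and $K$, then $\sigma$
is a constant multiple of $\nu$.
\end{cor}
\pf
By the theorem, $\nu(H)>\nu(K)$ implies $\sigma(H)\geq\sigma(K)$.
Homogeneity then gives $\sigma(H)/\nu(H)\geq\sigma(K)/\nu(K)$ for all
$H$ and $K$.
\qed

\section{Sums of harmonic oscillators}

The symplectization of the standard sphere is
$\reals^{2n}\setminus\{0\}$, and our hamiltonians are the smooth
functions which are positively homogeneous of degree two in the linear
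coordinates. We take $n\geq2$ and let $G$ consist of all symplectic
diffeomorphisms commuting with positive dilations. For
$\lambda\in(0,\infty)^n$ put $H_\lambda=\sum\lambda_jI_j$, where
$I_j=(q_j^2+p_j^2)/2$. Up to a fixed factor, $\nu(H_\lambda)$ is the
geometric mean of the frequencies $\lambda_j$.

The quantity whose values are asked for in \cite{we:discrete} is $2\pi$
times the ratio of energy to action along a periodic orbit. By Euler's
identity it equals $2\pi$ divided by the period, and we call it the
frequency of the orbit.

\begin{cor}
The set $\calo_{H_\lambda}+\calo_{H_\mu}$ contains every hamiltonian
$H>H_\lambda+H_\mu$, and hence a constant multiple of every positive
hamiltonian. Any finite set of positive numbers occurs among the
frequencies of the simple periodic orbits of one of its elements.
\end{cor}
\pf
The first statement follows from Theorem \ref{thm-main} and Proposition
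\ref{prop-necessary}. For the second, let $\alpha$ be the contact form
of $H_\lambda+H_\mu$, and let $T_j$ be the desired periods. Choose
disjoint positively transverse knots $\gamma_j$ with
$\int_{\gamma_j}\alpha>T_j$, for instance torus knots of high order.
There is a function $0<f<1$, constant along each knot, such that
$\int_{\gamma_j}f\alpha=T_j$ and
$df=f\,d\alpha(\dot\gamma_j,\cdot)/\alpha(\dot\gamma_j)$ at the points
of $\gamma_j$. Then $\gamma_j$ is a Reeb orbit of $f\alpha$ of period
$T_j$, and we may take $H=(H_\lambda+H_\mu)/f$.
\qed

The direct analogue of Weinstein's convex set is the set
$\Delta(\lambda,\mu)$ of nondecreasing $n$-tuples $\gamma$ such that
$H_\gamma\in\calo_{H_\lambda}+\calo_{H_\mu}$. To compute examples,
write $\gamma\succeq\lambda$ if $cH_\gamma\succ H_\lambda$ for all
$c>1$. This relation is transitive and ignores the order of the
entries. The next lemma is a homogeneous version of known embeddings of
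ellipsoids (compare \cite{op:maximal}).

\begin{lemma}
\label{lem-mutation}
If $k$ is a positive integer and $\gamma_2\geq k\gamma_1$, then
$\gamma\succeq\lambda$, where
$\lambda=(\gamma_2/k,\,k\gamma_1,\,\gamma_3,\ldots,\gamma_n)$.
\end{lemma}
\pf
Put $L=I_1+kI_2$, $t=kI_2/L$ and $b=\gamma_2/k-\gamma_1\geq0$. The sums
of the first two terms of $H_\lambda$ and of $H_\gamma$ are
respectively
$$L(\gamma_2/k-bt)\quad\mbox{and}\quad L(\gamma_2/k-b(1-t)).$$
The quotient of $\{L=1,\ I_1>0\}\subset\reals^4$ by the flow of $L$ is
an open disc, in which $\{t\leq s\}$ is a disc of relative area $s$.
For large $N$, choose inductively strictly nested closed discs
$D_1,\ldots,D_{N-2}$, with $D_j$ of relative area $j/N$ lying in the
annulus $\{t>1-(j+1)/N\}$. By Moser's argument, some compactly
supported hamiltonian diffeomorphism $\psi$ takes $\{t\leq j/N\}$ to
$D_j$ for all $j$. Then $t\circ\psi\geq1-t-2/N$.

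Let $K_s$ generate $\psi$, and regard it as a function of degree zero
on $\reals^4\setminus\{0\}$. Let $\chi$ vanish near $0$ and equal $1$
on $[1/N,1]$. The hamiltonian $\chi(L/(L+I_3+\cdots+I_n))\,LK_s$ is
smooth on $\reals^{2n}\setminus\{0\}$, and its time-one map $\phi$
preserves $L,I_3,\ldots,I_n$. Where the argument of $\chi$ exceeds
$1/N$, it induces $\psi$; elsewhere $L=O(H_\gamma/N)$. Hence
$H_\lambda\circ\phi\leq(1+O(1/N))H_\gamma$.
\qed

\begin{thm}
For ${\bf 1}=(1,\ldots,1)$, the set $\Delta({\bf 1},{\bf 1})$ consists
of $(2,\ldots,2)$ and all positive nondecreasing $\gamma$ with
$\gamma_1\cdots\gamma_n>2^n$. For $n=2$, the set
$\Delta({\bf 1},\frac14{\bf 1})$ is not convex.
\end{thm}
\pf
We claim that $\gamma\succeq{\bf 1}$ if at most $l$ entries of $\gamma$
differ from $1$ and $\prod\gamma_j\geq2^{l-1}$. This is clear if no
entry is less than $1$, as is the case when $l=1$. Otherwise we may
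assume that $\gamma_1<1<\gamma_2$. Apply Lemma \ref{lem-mutation} with
$k=\lfloor\gamma_2\rfloor$, and then lower the entry $\gamma_2/k$ to
$1$. The product is divided by less than $2$, so the claim follows by
induction on $l$.

In particular $\prod\gamma_j>2^n$ implies $H_\gamma\succ H_{\bf 1}$.
The first assertion now follows from Theorem \ref{thm-main}, since in
case (2) all simple orbits of $H_\gamma$ have frequency $2$.

For the second, let $\frac54<c<\frac43$. By Lemma \ref{lem-mutation}
and Theorem \ref{thm-main}, the set contains $(c,c)$ and $(c/2,2c)$. If
it contained their midpoint $\gamma=(3c/4,3c/2)$, some $\phi\in G$
would take $\{H_\gamma\leq1\}$ into the ball $\{H_{\bf 1}<1\}$. For
$n=2$ the group $G$ is connected \cite{el:contact}, so we could cut off
an isotopy near the origin and obtain a hamiltonian diffeomorphism of
$\reals^4$ with the same property. But the second Ekeland--Hofer
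capacities \cite{ek-ho:symplectic} of the ellipsoid and the ball are
$8\pi/(3c)$ and $2\pi$, and the former is larger.
\qed

With linear transformations only, every entry of $\gamma$ in the first
example would be at least $2$. Nonlinear transformations thus leave
only the inequality for the product of the frequencies.

One question remains before $\Delta(\lambda,\mu)$ can be drawn in
general. Suppose that a hamiltonian diffeomorphism of $\reals^{2n}$
moves one star-shaped domain into the interior of another. Can a
homogeneous symplectic map do the same? If it can, then by Theorem
\ref{thm-main} the sets $\Delta({\bf 1},\epsilon{\bf 1})$ for $n=2$
reveal, as $\epsilon\to0$, the Fibonacci staircase of McDuff and
Schlenk \cite{mc-sc:embedding}.

\end{document}
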